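\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\ZN}{{\mathbb{Z}^N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title{{\bf On the Schr\"odinger equation in $\RN$\\ with a periodic background\\ and an arbitrary vanishing defect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $-\Delta u+V(x)u=u^p$ in $\RN$, where the positive potential $V$ approaches a periodic potential $V_0$ at infinity. We find a positive solution, whatever the size, the shape and the rate of decay of $V-V_0$, unless every point of $\RN$ is the centre of a ground state of $V_0$. If $V-V_0$ has a sign, we find infinitely many. We also show that, for constant $V_0$, the least energy of a positive solution has no bound independent of $V$.
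\end{abstract}

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{eq:V}
\left\{
\begin{array}{ll}
-\Delta u+V(x)u=u^p, & x\in\RN,\quad N\ge1;\\
u>0,\quad u\in H^1(\RN),
\end{array}
\right.
\end{equation}
where $p>1$, and $p<(N+2)/(N-2)$ if $N\ge3$. When $V$ tends to a constant from below, concentration-compactness \cite{L} yields a ground state. When $V$ tends to it from above, minimizing sequences escape to infinity. Azzollini \& Pomponio \cite{AP} studied this repulsive case for the general nonlinearities of Berestycki \& Lions \cite{BL}. They showed that the natural minimization level need not be critical, and they recovered a solution by assuming that $V$ is radial.

Without symmetry, the known results restrict either the size of the perturbation or its behaviour at infinity. Bahri \& Li \cite{BaLi} and Bahri \& Lions \cite{BaLio} treat large perturbations which decay exponentially. Cerami, Passaseo \& Solimini \cite{CPS} allow a slow decay, for small perturbations. Following Wei \& Yan \cite{WY}, nearly radial tails were considered in \cite{DWY,MP}, and recently Zhang \cite{Z} has covered $V=1+a|x|^{-\alpha}+O(|x|^{-\alpha-\gamma})$ with $a,\alpha,\gamma>0$ and $\alpha+\gamma\ge1$. Behind these works lies the question whether the mere convergence of $V$ at infinity is enough.

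The same question arises when the limit is a periodic potential $V_0$, so that the problem at infinity is
\begin{equation}\label{eq:0}
-\Delta w+V_0(x)w=w^p,\qquad w>0,\quad w\in H^1(\RN).
\end{equation}
Again there is a ground state if $V<V_0$ and there is none if $V>V_0$, see \cite{BM}. In the second case the method of \cite{BaLi,BaLio} does not apply as it stands, because it relies on uniqueness for the limit problem. The results we know of come from the gluing technique of Coti Zelati \& Rabinowitz \cite{CZR}, see for instance \cite{Mo}. They require some discreteness of the set of low energy solutions of \eqref{eq:0}. This can seldom be checked, and it is false as soon as $V_0$ is independent of one variable.

Our purpose is to solve \eqref{eq:V} with no symmetry, no smallness, no rate of decay and no discreteness. Let
\[
I(u)=\frac12\irn|\nabla u|^2+V(x)u^2-\frac1{p+1}\irn(u^+)^{p+1},
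\]
let $I_0$ be the same functional with $V_0$ in place of $V$, and let $c_0$ be the least value of $I_0$ on the solutions of \eqref{eq:0}. The solutions at this level are the \emph{ground states} of \eqref{eq:0}, and the \emph{centre} of a ground state $w$ is
\[
\beta(w)=\irn x\,w^{p+1}\Big/\irn w^{p+1}.
\]
Our hypotheses are:
\begin{itemize}
\item[({\bf V1})] $V\in C(\RN,\R)$ and $\inf V>0$;
\item[({\bf V2})] $V=V_0+W$, where $V_0$ is continuous, positive and $\ZN$-periodic, and $W(x)\to0$ as $|x|\to\infty$;
\item[({\bf V3})] some point of $\RN$ is not the centre of a ground state of \eqref{eq:0}.
\end{itemize}
Condition ({\bf V3}) does not involve $W$. It allows the ground states to be degenerate and to form unbounded continua or networks of any dimension.

Our main result reads as follows.

\begin{theorem}\label{main}
Under ({\bf V1-3}), problem \eqref{eq:V} has a solution. More precisely, either the infimum of $I$ on its Nehari manifold is attained, or there is a sequence of solutions whose energies decrease strictly to $c_0$.
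\end{theorem}

For a defect of one sign we obtain multiplicity.

\begin{theorem}\label{mult}
Assume ({\bf V1-3}) and $W\not\equiv0$. If $W\ge0$ or $W\le0$, then \eqref{eq:V} has infinitely many solutions with distinct energies. These energies tend to $c_0$, from above in the first case and from below in the second.
\end{theorem}

In two regimes ({\bf V3}) can be verified for \emph{every} nonconstant periodic profile.

\begin{corollary}\label{cor}
Let $h$ be continuous, $\ZN$-periodic and not constant. There exist $\lambda_0,\eps_0>0$, depending only on $h$, $p$ and $N$, such that ({\bf V3}) holds if
\begin{itemize}
\item[(i)] $V_0=\lambda+h$ with $\lambda\ge\lambda_0$; or
\item[(ii)] $p$ is an integer and $V_0=1+\eps h$ with $0<\eps\le\eps_0$.
\end{itemize}
For these backgrounds, Theorems \ref{main} and \ref{mult} hold under ({\bf V1-2}) alone.
\end{corollary}

Thus, for the cubic equation, any weak nonconstant periodic ripple in the background makes the decay hypothesis of \cite{BaLi,BaLio} superfluous. If the defect is small, we can also dispense with ({\bf V3}).

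\begin{theorem}\label{small}
For every $V_0$ as in ({\bf V2}) there is $\eps_1>0$ such that \eqref{eq:V} has a solution whenever ({\bf V1-2}) hold and $\|W\|_\infty\le\eps_1$.
\end{theorem}

The proofs use no estimate of the interaction between bumps, and this is why no rate of decay appears. If solutions were missing, the gradient flow would push the distant ground states of \eqref{eq:0} out of every ball, or else into a fixed ball. The set of ground states would then have finite cohomology with compact supports, or finite homology. We show that a periodic space with either property carries an $N$-dimensional cycle which covers the whole of $\RN$.

\begin{remark}
A constant $V_0$ violates ({\bf V3}). So we do not settle the case of a constant limit approached arbitrarily slowly by a large nonsymmetric potential. Nor do we reach the generality of \cite{AP,BL} in the nonlinearity, since we use the analyticity of $s^p$ for $s>0$.
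\end{remark}

The last part of the paper shows that the constant background really behaves differently. Theorem \ref{main} always gives solutions with energy below $c_0+\eps$. For $V_0\equiv1$ no energy bound at all can hold.

\begin{theorem}\label{non}
Let $\alpha,E>0$. If $a$ is large enough and $V(x)=1+a(1+|x|^2)^{-\alpha/2}$, then \eqref{eq:V} has no solution with $I(u)\le E$.
\end{theorem}

\begin{center}
{\bf NOTATION}
\end{center}
\begin{itemize}
\item $\|\cdot\|$ is the usual norm of $H^1(\RN)$, and $B_r(x)$ is the ball of radius $r$ about $x$;
\item $\tau_zu=u(\cdot-z)$; a map is \emph{equivariant} if it commutes with the action of $\ZN$;
\item (co)homology has coefficients in the field $\F$ with two elements, and $H_c^*$ denotes cohomology with compact supports (see \cite[Section 3.3]{H});
\item $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}

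\section{The existence result}

Here we prove Theorems \ref{main}, \ref{mult}, \ref{small} and Corollary \ref{cor}. We assume ({\bf V1-2}) throughout. Set
\[
\Sigma:=\Big\{u\in H^1(\RN)\;\Big|\;\irn(u^+)^{p+1}=1\Big\},\qquad
J(u):=\irn|\nabla u|^2+V(x)u^2,
\]
and define $J_0$ in the same way with $V_0$. Then $\Sigma$ is a closed $C^2$ submanifold of $H^1(\RN)$. A point $u\in\Sigma$ is critical for $J|_\Sigma$ at the level $a$ if and only if $a^{1/(p-1)}u$ solves \eqref{eq:V}, and this solution has energy
\[
e(a):=\frac{p-1}{2(p+1)}\,a^{\frac{p+1}{p-1}}.
\]
Minimizers of $J|_\Sigma$ correspond to minimizers of $I$ on the Nehari manifold. We write $J^a=\{u\in\Sigma\mid J(u)\le a\}$, similarly $J_0^a$, and
\[
m:=\inf_\Sigma J_0>0,\qquad K:=J_0^m .
\]
So $K$ is the set of normalized ground states of \eqref{eq:0}, and $c_0=e(m)$.

Since $W$ vanishes at infinity, $u\mapsto\irn Wu^2$ is weakly sequentially continuous. Let $u_n\in\Sigma$, $u_n\wto u$ and $s=\irn(u^+)^{p+1}$. Then $J(u_n)=J(u)+J_0(u_n-u)+o(1)$, and the Brezis--Lieb lemma \cite{BrL} gives
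\begin{equation}\label{eq:split}
\liminf_nJ(u_n)\ge J(u)+m(1-s)^\theta,\qquad\theta:=\frac2{p+1}<1.
\end{equation}

\begin{lemma}\label{le:min}
\begin{itemize}
\item[(a)] If $u_n\in\Sigma$ and $J_0(u_n)\to m$, then a subsequence converges, after integer translations, to an element of $K$.
\item[(b)] Either $J|_\Sigma$ has a minimizer, or $J>m$ on $\Sigma$.
\item[(c)] If $J>m$ on $\Sigma$, $u_n\in\Sigma$ and $J(u_n)\to m$, then $u_n\wto0$ and $J_0(u_n)\to m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lions' vanishing lemma \cite{L}, after translations $u_n\wto u$ with $s>0$. Inequality \eqref{eq:split} with $W=0$ gives $1\ge s^\theta+(1-s)^\theta$. Hence $s=1$, $J_0(u)=m$, and the convergence is strong.

(b) Let $\mu=\inf_\Sigma J$. If $\mu\ge m$ the claim is obvious. If $\mu<m$, a minimizing sequence gives $\mu\ge\mu s^\theta+m(1-s)^\theta$. Thus $s=1$ and the weak limit is a minimizer.

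(c) A weak limit $u\ne0$ of a subsequence would satisfy $J(u)>ms^\theta$, against \eqref{eq:split}.
\end{proof}

The next lemma is essentially due to Ackermann \& Dancer \cite{AD}, who had the idea of using analyticity in a weighted space. We include a short proof.

\begin{lemma}\label{le:an}
The set $K$ is locally homeomorphic to a real analytic set, and $\beta$ is continuous on $K$. Moreover there is $\delta_0>0$, with $e(m+\delta_0)<2c_0$, such that $J_0|_\Sigma$ has no critical value in $(m,m+\delta_0]$.
\end{lemma}

\begin{proof}
Let $L=-\Delta+V_0$, $\nu=\min V_0$ and $G=L^{-1}$. The operator $G$ is symmetric and order preserving on $L^2(\RN)$. By standard elliptic estimates, solutions of \eqref{eq:0} are $C^1$ and decay exponentially, and a sequence of solutions converging in $H^1$ converges uniformly.

{\sc Step 1}: if $v$ is a solution of \eqref{eq:0} or the sum of two solutions, then
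\begin{equation}\label{eq:tail}
G\big(v^p1_{\{v\le s\}}\big)\le\frac{p}{(p-1)\nu}\,s^{p-1}v\qquad\hbox{for all }s>0.
\end{equation}
Indeed $Lv\ge0$, so Kato's inequality gives $L\min\{v,t\}\ge\nu t1_{\{v>t\}}$. Hence $G(1_{\{v>t\}})\le v/(\nu t)$. It remains to use $v^p1_{\{v\le s\}}\le\int_0^spt^{p-1}1_{\{v>t\}}\,dt$.

{\sc Step 2}: if $w_n,w$ solve \eqref{eq:0} and $w_n\to w$ in $H^1$, then $w_n/w\to1$ uniformly.

Fix $s>0$ and put $v=w+w_n$. For large $n$ we have $w\ge s/3$ on $\{v>s\}$, so $|w_n^p-w^p|\le o(1)w^p$ there. By \eqref{eq:tail} and $G(w^p)=w$,
\[
|w_n-w|\le G|w_n^p-w^p|\le Cs^{p-1}(w+w_n)+o(1)w.
\]
As $s$ is arbitrary, the claim follows. In particular $\beta$ is continuous on $K$.

{\sc Step 3}: conclusion.

Fix a ground state $w$. Let $X$ be the Banach space of continuous functions with finite norm $\|v\|_X=\sup|v|/w$. The operator $\varphi\mapsto G(w^p\varphi)$ is bounded from $C_b(\RN)$ to $X$, and we claim that it is compact. By \eqref{eq:tail} it is a norm limit of operators $\varphi\mapsto G(\chi w^p\varphi)$, with $\chi$ continuous and supported in a ball $B$. Such an operator is compact into $C(\overline B)$ by elliptic estimates. Since $Lw\ge0$, the maximum principle outside $B$ gives $\|v\|_X=\sup_B|v|/w$ for every $v$ in its range. This proves the claim.

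By the binomial series, $\Phi(v)=v-G(v^p)$ is an analytic map from $\{\|v-w\|_X<1\}$ to $X$, and $\Phi'(w)$ is a compact perturbation of the identity. The zeros of $\Phi$ solve \eqref{eq:0}. By Step 2 they include all solutions which are $H^1$-close to $w$, and the topologies of $X$ and $H^1$ agree on them. The analytic Lyapunov--Schmidt reduction (see \cite{BT}) represents the zeros near $w$ as the image, under an analytic embedding, of a finite dimensional real analytic set.

Along an analytic arc $v(t)$ of zeros we have $\dot v=G(pv^{p-1}\dot v)$. Therefore
\[
\irn v^p\dot v=p\irn G(v^p)v^{p-1}\dot v=p\irn v^p\dot v,
\]
so the analytic function $\irn v^{p+1}$ is constant on the arc. By the curve selection lemma \cite{Lo2}, it is constant on the zeros near $w$. Thus all solutions near $w$ are ground states. This gives the first assertion and, with Lemma \ref{le:min}(a), the last one.
\end{proof}

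\begin{lemma}\label{le:PS}
$J|_\Sigma$ satisfies the Palais--Smale condition at every level $a<m$. If $J>m$ on $\Sigma$, it does so also at every level $a\in(m,m+\delta_0]$.
\end{lemma}

\begin{proof}
If $(u_n)_n$ is a Palais--Smale sequence at the level $a$, then $v_n=a^{1/(p-1)}u_n$ is a bounded Palais--Smale sequence for $I$ at the level $e(a)$. We use the standard splitting theorem (see \cite{L,CZR,BM}). It gives a critical point $v$ of $I$, solutions $w_1,\dots,w_k$ of \eqref{eq:0}, with $k\ge0$, and $z_n^i\in\ZN$ such that, along a subsequence,
\[
v_n-v-\sum_{i=1}^k\tau_{z_n^i}w_i\to0\ \hbox{ in }H^1(\RN),\qquad e(a)=I(v)+\sum_{i=1}^kI_0(w_i).
\]
Here $I(v)\ge0$ and $I_0(w_i)\ge c_0$, so $k=0$ if $a<m$. In the second case, $v\ne0$ implies $I(v)>c_0$. Since $e(a)<2c_0$, $k\ge1$ would force $k=1$ and $v=0$. Then $a$ would be a critical value of $J_0|_\Sigma$, against Lemma \ref{le:an}.
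\end{proof}

Let $\zeta_t$ be the flow on $\Sigma$ of the vector field $-\nabla(J|_\Sigma)/(1+\|\nabla(J|_\Sigma)\|)$. Its speed is at most one. If $[a,b]$ contains no critical value and the Palais--Smale condition holds on $[a,b]$, then
\begin{equation}\label{eq:flow}
\zeta_T(J^b)\subset J^a\qquad\hbox{for some }T>0.
\end{equation}

We now turn to the topology of $K$. The map $\beta$ is continuous and equivariant. By Lemma \ref{le:min}(a), the sets $K_R:=\{u\in K\mid|\beta(u)|\le R\}$ are compact, and
\begin{equation}\label{eq:far}
u_n\in K,\quad|\beta(u_n)|\to\infty\quad\Longrightarrow\quad u_n\wto0\ \hbox{ and }\ J(u_n)\to m.
\end{equation}
It follows that there is $d_0>0$ such that $\|u\|\ge d_0$ and $\|u-\tau_zu\|\ge d_0$ for all $u\in K$ and $z\in\ZN\setminus\{0\}$. Thus $K\to K/\ZN$ is a covering of a compact metric space.

Analytic sets are triangulable \cite{Lo1}, so $K/\ZN$ is locally, hence globally, an absolute neighbourhood retract (ANR). By West's theorem \cite{W}, a compact ANR is homotopy equivalent to a finite simplicial complex. Pulling back the covering, we get a simplicial complex $P$ on which $\ZN$ acts freely with finite quotient, and equivariant maps
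\[
\phi:P\to K,\qquad\psi:K\to P,
\]
which are inverse to each other up to equivariant homotopies. These maps and homotopies are proper, because the quotients are compact.

\begin{lemma}\label{le:r}
For every $\sigma\in(0,d_0/4)$ there are $\eta>0$ and a retraction $r:J_0^{m+\eta}\to K$ with $\|r(u)-u\|<\sigma$. Moreover
\begin{equation}\label{eq:step}
\|u-u'\|\le\sigma\quad\Longrightarrow\quad|\beta(r(u))-\beta(r(u'))|\le C.
\end{equation}
\end{lemma}

\begin{proof}
The compact ANR $K/\ZN$ is a retract of a neighbourhood in the metric space $\Sigma/\ZN$. On a smaller neighbourhood the retraction moves points by less than $\sigma$. By Lemma \ref{le:min}(a) this neighbourhood contains $J_0^{m+\eta}/\ZN$ for small $\eta$. Since $4\sigma<d_0$, there is a unique lift $r$ with $\|r(u)-u\|<\sigma$, and it is continuous.

If $v_n,v_n'\in K$ and $|\beta(v_n)-\beta(v_n')|\to\infty$, then up to a subsequence and to translations $v_n\to v\in K$ and $v_n'\wto0$. Hence $\liminf_n\|v_n-v_n'\|\ge d_0>3\sigma$. This proves \eqref{eq:step}.
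\end{proof}

The following lemma is where periodicity enters. It is in the spirit of the results of Milnor \cite{Mi} and Dwyer \& Fried \cite{DF} on abelian coverings with finite dimensional homology.

\begin{lemma}\label{le:top}
We have $H_c^*(P)\ne0$. If $H_*(P)$ or $H_c^*(P)$ is finite dimensional, then $\beta(K)=\RN$.
\end{lemma}

\begin{proof}
Let $\Lambda=\F[t_1^{\pm1},\dots,t_N^{\pm1}]$ be the group ring of $\ZN$. The simplicial chains of $P$ form a bounded complex $\mathcal C$ of finitely generated free $\Lambda$-modules. The finitely supported cochains, which compute $H^*_c(P)$, form the dual complex $\mathcal C^*={\rm Hom}_\Lambda(\mathcal C,\Lambda)$: a cochain $f$ corresponds to $x\mapsto\sum_zf(t^{-z}x)t^z$. Note that $\mathcal C^{**}=\mathcal C$.

{\sc Step 1}: let $D$ be $\mathcal C$ or $\mathcal C^*$, and $\ell=\dim P+1$. If $a\in\Lambda$ annihilates the homology of $D$, then multiplication by $a^\ell$ is null-homotopic on $\mathcal C$, through a $\Lambda$-linear homotopy.

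Grade $D$ so that its differential $\partial$ lowers the degree. Suppose that a $\Lambda$-linear chain map $f:D\to D$ vanishes in degrees less than $i$. Then $f(D_i)$ consists of cycles, so $af(D_i)$ consists of boundaries. As $D_i$ is free, there is a $\Lambda$-linear $k:D_i\to D_{i+1}$ with $\partial k=af$ on $D_i$. Extend $k$ by zero. The chain map $af-\partial k-k\partial$ is homotopic to $af$ and vanishes in degrees at most $i$. Starting from the identity, after $\ell$ steps we find that $a^\ell$ is null-homotopic on $D$. If $D=\mathcal C^*$, we dualize.

If $H_c^*(P)=0$, we can take $a=1$ and obtain $H_0(P)=0$, which is absurd. This proves the first assertion.

{\sc Step 2}: construction of a cube.

Suppose that the homology of $D$ is finite dimensional, hence a finite set. Then some powers $t_1^n,\dots,t_N^n$ act trivially on it. Choose $2^q\ge\ell$ and put $M=2^qn$. In characteristic two, $(t_j^n-1)^{2^q}=t_j^M-1$. By Step 1 there are $\Lambda$-linear maps $k_1,\dots,k_N$ of degree one on $\mathcal C$ with
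\[
\partial k_j+k_j\partial=t_j^M-1.
\]
Fix a vertex $x$ of $P$. For $S=\{j_1<\dots<j_d\}\subset\{1,\dots,N\}$ define $x_S=k_{j_1}\cdots k_{j_d}x\in\mathcal C_d$, with $x_\emptyset=x$. Then
\begin{equation}\label{eq:cube}
\partial x_S=\sum_{j\in S}(t_j^M-1)\,x_{S\setminus\{j\}}.
\end{equation}

{\sc Step 3}: conclusion.

Let $\Gamma=M\ZN$, and let $Q$ be the cellular chain complex of the tiling of $\RN$ by the $\Gamma$-translates of $[0,M]^N$. It is free over $\F[\Gamma]$ on the faces $Q_S$ spanned by the vectors $Me_j$, $j\in S$. These faces obey the same formula \eqref{eq:cube}. So $Q_S\mapsto x_S$ defines a $\Gamma$-equivariant chain map $Q\to\mathcal C$, which preserves the augmentation.

Ordering the vertices of $P/\ZN$, we regard $\mathcal C$ as a subcomplex of the singular complex $S_*(P)$. The map $\beta\circ\phi$ gives a composition
\[
Q\longrightarrow S_*(P)\longrightarrow S_*(\RN).
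\]
Both ends are free resolutions of $\F$ over $\F[\Gamma]$, so the composition is an equivariant homotopy equivalence. Passing to the quotients by $\Gamma$, we see that
\[
H_N(P/\Gamma)\longrightarrow H_N(\RN/\Gamma)=\F
\]
is onto. A map into the torus which misses a point vanishes on $H_N$. Therefore $\beta\circ\phi$ is onto.
\end{proof}

It remains to derive the finiteness required in Lemma \ref{le:top} from a lack of solutions. We begin with the repulsive case.

\begin{lemma}\label{le:out}
Let $\sigma,\eta,r$ be as in Lemma \ref{le:r}, and suppose that $J>m$ on $\Sigma$. Let $\delta\in(0,\delta_0]$ be such that $J^{m+\delta}\subset J_0^{m+\eta}$ and $J|_\Sigma$ has no critical value in $(m,m+\delta]$. If $P'$ is a subcomplex of $P$ with $\phi(P')\subset J^{m+\delta}$, then the restriction $H_c^*(P)\to H_c^*(P')$ is zero.
\end{lemma}

\begin{proof}
Let $\xi\in H_c^*(P)$ be supported in a compact set $Y$, and choose $R$ with $\psi^{-1}(Y)\subset K_R$. We claim that $r(J^{m+\eps})\cap K_R=\emptyset$ for some $\eps\in(0,\delta)$. Otherwise there are $u_n\in\Sigma$ with $J(u_n)\to m$ and $r(u_n)\to v\in K_R$. By Lemma \ref{le:min}(c), $u_n\wto0$. Then $\|v\|\le\liminf_n\|r(u_n)-u_n\|\le\sigma<d_0$, a contradiction.

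By Lemma \ref{le:PS} and \eqref{eq:flow}, $\zeta_T(J^{m+\delta})\subset J^{m+\eps}$ for some $T$. The flow has speed at most one, so \eqref{eq:step} gives
\[
|\beta(r(\zeta_t(u)))-\beta(u)|\le C(1+T/\sigma)\qquad\hbox{for }u\in K\cap J^{m+\delta},\ 0\le t\le T.
\]
Hence $f_t=\psi\circ r\circ\zeta_t\circ\phi:P'\to P$, $0\le t\le T$, is a proper homotopy. The map $f_0=\psi\circ\phi$ is properly homotopic to the inclusion, while the image of $f_T$ misses $Y$. Thus $\xi|_{P'}=f_T^*\xi=0$.
\end{proof}

In the attractive case we use ordinary homology instead.

\begin{lemma}\label{le:in}
Suppose that $W\le0$, $W\not\equiv0$, and that $J|_\Sigma$ has no critical value in $[m-\delta,m)$ for some $\delta>0$. Then $H_*(P)$ is finite dimensional.
\end{lemma}

\begin{proof}
By the Sobolev inequality we can fix $\sigma\in(0,d_0/4)$ so that
\begin{equation}\label{eq:sigma}
J(u)>m\irn(u^+)^{p+1}\qquad\hbox{if }0<\|u\|\le\sigma.
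\end{equation}
Take $\eta<\delta$ and $r$ as in Lemma \ref{le:r}. Put $\omega(u)=J_0(u)-J(u)=\irn|W|u^2$ and
\[
A=\{u\in\Sigma\mid J(u)<m\},\qquad A_1=A\cap\{\omega<\eta\},\qquad A_2=A\cap\{\omega>\eta/2\}.
\]
Ground states are positive, so $K\subset A$. Moreover $A_1\subset J_0^{m+\eta}$ and $J^{m-\delta}\subset A_2$. By Lemma \ref{le:PS} and \eqref{eq:flow}, each compact subset of $A$ can be deformed within $A$ into $A_2$. Therefore $H_*(A,A_2)=0$.

We claim that $r(A_1\cap A_2)\subset K_R$ for some $R$. If not, by \eqref{eq:far} there are $u_n\in A_1\cap A_2$ with $r(u_n)\wto0$ and $u_n\wto u$. Then $\|u\|\le\sigma$, and $u\neq0$ because $\omega(u)\ge\eta/2$. But \eqref{eq:split} gives $m\ge J(u)+m(1-s)$, against \eqref{eq:sigma}.

By \eqref{eq:far} we may enlarge $R$ so that $K\cap A_2\subset K_R$. Using excision, consider
\[
H_*(K)\to H_*(A,A_2)\cong H_*(A_1,A_1\cap A_2)\xrightarrow{\ r_*\ }H_*(K,K_R).
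\]
Since $r$ is the identity on $K$ and excision is natural, this composition is the canonical map $H_*(K)\to H_*(K,K_R)$. It vanishes, so $H_*(K_R)\to H_*(K)$ is onto. The compact set $\psi(K_R)$ lies in a finite subcomplex of $P$, whose homology then maps onto $H_*(P)$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $J|_\Sigma$ has no minimizer. Then $J>m$ on $\Sigma$, by Lemma \ref{le:min}(b). We have to show that the critical values of $J|_\Sigma$ accumulate at $m$.

If they do not, Lemma \ref{le:min}(c) shows that every small $\delta$ satisfies the hypotheses of Lemma \ref{le:out}. Let $P'$ consist of the closed simplices which $\phi$ maps into $J^{m+\delta}$. By \eqref{eq:far}, only finitely many simplices of $P$ are left out. So the restriction of finitely supported cochains from $P$ to $P'$ is onto and has a finite dimensional kernel. By Lemma \ref{le:out} and the long exact sequence, $H_c^*(P)$ is finite dimensional. Lemma \ref{le:top} now contradicts ({\bf V3}).
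\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
If $W\ge0$, then $J\ge J_0>m$ on $\Sigma\setminus K$ and $J>J_0=m$ on $K$. By \eqref{eq:far} there is no minimizer, and Theorem \ref{main} applies. If $W\le0$, Lemmas \ref{le:in} and \ref{le:top}, together with ({\bf V3}), show that every interval $[m-\delta,m)$ contains a critical value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Fix $\sigma,\eta,r$ as in Lemma \ref{le:r}; they do not depend on $W$. Let $\delta=\min\{\delta_0,\eta/2\}$. Since $|J-J_0|\le C\|W\|_\infty J_0$, for small $\eps_1$ we have $K\subset J^{m+\delta}\subset J_0^{m+\eta}$. If \eqref{eq:V} had no solution, then $J>m$ on $\Sigma$, and Lemma \ref{le:out} would apply with $P'=P$. This gives $H_c^*(P)=0$, against Lemma \ref{le:top}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\RN)$. Every positive $H^1$ solution is a translate of $U$, see \cite{GNN,K}. We use two facts.

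First, let $w_n$ be ground states, with centre $0$, for periodic potentials which converge uniformly to $1$ (the periods may vary). After normalization they form a minimizing sequence for the potential $1$. By Lemma \ref{le:min}(a), $w_n(\cdot+y_n)\to U$ in $H^1$, and hence uniformly, for suitable $y_n$. The maximum principle gives a uniform exponential decay, so the centres converge and $y_n\to0$. Thus $w_n\to U$ in $H^1$.

Second, comparing a ground state $w$ with its translates, in both (i) and (ii) we have
\begin{equation}\label{eq:tr}
\irn h(x)w^2\le\irn h(x+y)w^2\qquad\hbox{for all }y\in\RN.
\end{equation}

(i) Let $\bar y$ be a maximum point of $h$. Suppose that there are ground states $w_n$ with centre $\bar y$, for some $\lambda_n\to\infty$. By the first fact, $\lambda_n^{-1/(p-1)}w_n(\bar y+x/\sqrt{\lambda_n})\to U$ in $H^1$. Then \eqref{eq:tr} gives $h(\bar y)\le h(\bar y+y)$ for all $y$. So $h$ is constant, a contradiction.

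(ii) The same argument, without rescaling and with $\bar y$ a maximum point of $h*U^2$, proves ({\bf V3}) for small $\eps$ provided that $h*U^2$ is not constant. Looking at Fourier coefficients, it suffices to show that $\widehat{U^2}>0$.

We use a Fourier rearrangement, in the manner of \cite{LS}. Let $\tilde U$ have Fourier transform $|\hat U|$. It is real, even and continuous, with $\tilde U(0)>0$ and $\|\tilde U\|=\|U\|$. As $p$ is an integer, $\irn U^{p+1}$ is the value at $0$ of a convolution power of $\hat U$. Hence
\[
\irn U^{p+1}\le\irn\tilde U^{p+1}\le\irn|\tilde U|^{p+1}.
\]
Since $U$ minimizes $\|u\|/\|u\|_{L^{p+1}}$, so does $|\tilde U|$. Uniqueness and evenness give $|\tilde U|=U$, and then $\tilde U=U$. So $\hat U\ge0$. Being analytic, $\hat U$ is positive almost everywhere, whence $\hat U*\hat U>0$.
\end{proof}

\section{The nonexistence result}

This section contains the proof of Theorem \ref{non}. It is a variant of the argument showing that semiclassical states concentrate only at critical points of the potential, see \cite{Wa}. First we locate the mass of a solution with bounded energy.

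\begin{lemma}\label{le:decay}
Given $E>0$, there are $C>0$ and $k\in\mathbb N$ with the following property. If $V\ge1$ is bounded and $u$ solves \eqref{eq:V} with $I(u)\le E$, then for suitable $x_1,\dots,x_k\in\RN$ and all $x\in\RN$
\[
u(x)\le C\|u\|_{L^2(B_1(x))},\qquad u(x)\le C\sum_{i=1}^ke^{-|x-x_i|/2}.
\]
\end{lemma}

\begin{proof}
We have $\|u\|\le C$ and $-\Delta u+u\le u^p$. Since $p$ is subcritical, Moser's iteration gives $\|u\|_\infty\le C$ and the first estimate. It follows that a maximal $2$-separated subset of $\{u^{p-1}\ge1/2\}$ has at most $k$ points $x_i$. Outside the balls $B_2(x_i)$ we have $-\Delta u+u/2\le0$, while each $e^{-|x-x_i|/2}$ is a supersolution. The maximum principle gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Let $a\ge1$ and let $u$ be a solution with $I(u)\le E$. Take a maximum point $y$ of $u$ and set $\rho=|y|$. The constants below do not depend on $a$ or $u$. By the equation and Lemma \ref{le:decay},
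\[
1\le V(y)\le u(y)^{p-1}\le C.
\]
Hence $\rho\to\infty$ as $a\to\infty$, $V\le C$ on $B_{\rho/2}(y)$, and $\int_{B_1(y)}u^2\ge c$.

Divide $\{\rho/4<|x-y|<\rho/2\}$ into $k+1$ open concentric shells of equal width. One of them contains none of the points $x_i$. On its middle third, Lemma \ref{le:decay} and interior estimates give $u+|\nabla u|\le Ce^{-c\rho}$. Let $\chi$ be a cut-off function, with $0\le\chi\le1$ and $|\nabla\chi|\le1$, which equals $1$ inside this middle third and $0$ outside it. Write $\partial$ for the derivative in the direction $y/\rho$. Testing the equation with $\chi\,\partial u$, we get
\[
\frac12\irn\chi\,\partial V\,u^2=\irn\partial u\,\nabla u\cdot\nabla\chi-\irn\partial\chi\Big(\frac{|\nabla u|^2+Vu^2}2-\frac{u^{p+1}}{p+1}\Big).
\]
The right hand side is $O(\rho^Ne^{-c\rho})$. On the other hand $\partial V\le-c\rho^{-\alpha-1}$ on $B_{\rho/2}(y)$, so the left hand side is at most $-c\rho^{-\alpha-1}$. This is impossible for large $a$.
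\end{proof}

\end{document}
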